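\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title[Five-term progressions]{Five-term progressions in sumsets of geometric progressions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For integers $b>a>1$, Bennett determined all $5$-term arithmetic progressions of numbers of the form $a^x+b^y$. His argument depends on linear forms in logarithms, modularity and a number of computations. We give a shorter, self-contained proof of the full classification, which uses only inequalities and congruences and can be checked by hand.
\end{abstract}
\maketitle

%------------------------------
\section{Introduction}
%------------------------------

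Given integers $b>a>1$, consider the set
$$
S_{a,b}=\{a^x+b^y \; : \; x,y\in\mathbb{Z},\ x,y\ge 0\}.
$$
It has only $O(\log^2 n)$ elements up to $n$, so long arithmetic progressions in it should be rare. Chen, Huang and Zhang \cite{CHZ} proved that $S_{2,3}$ contains a progression with six terms but none with seven. Bennett \cite{Be} then found all progressions with five terms, for all pairs of bases. The purpose of this paper is to give a simpler proof of his result.

\begin{thm}[Bennett]\label{main}
Let $b>a>1$ and $N,D\ge 1$ be integers for which $N,N+D,\ldots,N+4D$ all lie in $S_{a,b}$. Then $(a,b,N,D)$ is equal to
$$
(2,\,2^k+1,\,2^k+1,\,2^k)\quad\text{or}\quad(3,\,4\cdot 3^{k-1}+1,\,3^{k-1}+1,\,2\cdot 3^{k-1})
$$
for some integer $k\ge1$, or is one of
$$
\begin{array}{c}
(2,3,5,2),\ (2,3,7,6),\ (2,3,9,8),\ (2,3,17,24),\ (2,3,41,24),\\[2pt]
(2,5,5,8),\ (2,9,17,24),\ (2,9,41,24),\ (3,4,7,6).
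\end{array}
$$
\end{thm}

\noindent As in \cite{Be}, the longer progressions can be read off from this list.

\begin{cor}\label{six}
A $6$-term arithmetic progression in $S_{a,b}$ is either $3,5,\ldots,13$, with $(a,b)=(2,3)$, or $17,41,\ldots,137$, with $(a,b)=(2,3)$ or $(2,9)$.
\end{cor}

The proof in \cite{Be} counts the terms involving the largest available power of $a$ or $b$, and reduces each of the resulting configurations to exponential Diophantine equations. To solve these, it calls on the work of de Weger \cite{dW}, Deze and Tijdeman \cite{DT}, and Bajpai and Bennett \cite{BB} on $S$-unit equations, on results about perfect powers with few binary digits \cite{BBM,Sz}, on consequences of modularity, and on finite searches. We use none of these, and no result of \cite{Be} or \cite{CHZ}.

Our argument is also by cases, but two devices keep them few and short. First, we compare the summands with one another rather than with $N+4D$. This lets us treat $a$ and $b$ symmetrically and leaves five configurations. Second, congruences modulo $3$ and $8$ show at the outset that, with two exceptions, the powers that occur are spaced as though the bases had sum at least $7$. From \cite{CHZ} and \cite{Be} we retain the use of linear relations among the terms, and the observation that the last terms must involve a maximal power. Our use of parity and of the modulus $3$ for $S_{2,3}$ goes back to \cite[Lemmas 2.2 and 2.3]{CHZ}.

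Section \ref{S2} sets up the comparison of summands and proves the arithmetic lemmas that we need. Section \ref{S3} contains the congruence argument for small bases. The five configurations are treated in Sections \ref{S4} and \ref{S5}, and Corollary \ref{six} is deduced in Section \ref{S6}.

%------------------------------
\section{Notation and preliminary results}\label{S2}
%------------------------------

Fix a progression as in Theorem \ref{main}, together with representations
$$
T_i=N+iD=a^{x_i}+b^{y_i}=U_i+V_i\qquad(0\le i\le 4).
$$
Here $(U_i)$ and $(V_i)$ are the sequences $(a^{x_i})$ and $(b^{y_i})$ in an order to be chosen shortly, and $u$ and $v$ are their respective bases. We count $1$ as a power of every base. Note that $N\ge 2$.

\begin{lem}\label{order}
If $U_j>U_i$ and $V_k>V_i$, then $j+k>2i$. If moreover $j=k$, then $j>2i$.
\end{lem}

\begin{proof}
We have $2T_i\le U_j+V_k<T_j+T_k$, which gives the first claim. If $j=k$, then $2T_i\le T_j$, which gives the second.
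\end{proof}

Taking $i=3$ shows that $U_3$ or $V_3$ is maximal in its sequence. We name the sequences so that $V_3$ is maximal, and put
$$
X=U_2,\qquad Y=V_3=\max_i V_i,\qquad e_i=X-U_i,\qquad d_i=Y-V_i .
$$
Since $T_4>T_3$, we have $U_4>U_3$. Lemma \ref{order}, with $i=4$, $1$ and $2$ in turn, gives
\begin{gather}
V_4=Y\quad\text{or}\quad U_4=\max_i U_i; \label{O4}\\
V_1<V_2\ \Rightarrow\ U_0,U_2\le U_1,\qquad\quad U_1<U_2\ \Rightarrow\ V_0,V_2\le V_1; \label{O1}\\
V_2<Y\ \Rightarrow\ U_0,U_1,U_3\le X,\qquad\quad X<U_4\ \Rightarrow\ V_0,V_4\le V_2. \label{O2}
\end{gather}

Neither sequence is constant, as three distinct powers of one base are never in arithmetic progression. Let $r=u^g$, where $g$ is the greatest common divisor of the differences of the exponents of the $U_i$. Define $s$ in the same way from $v$ and the $V_i$. Thus every ratio $U_i/U_j>1$ is a power of $r$, and if such a ratio is a prime $p$, then $r=u=p$. The same holds for the $V_i$, with $s$ and $v$.

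A positive $d_i$ lies in the interval $[(1-1/s)Y,\,Y)$, and similarly for $e_i$. Therefore
\begin{equation}\label{gap}
s\,d_i>(s-1)\,d_j\ \ \text{ if } d_i,d_j>0,\qquad\quad r\,e_i>(r-1)\,e_j\ \ \text{ if } e_i,e_j>0 .
\end{equation}
These inequalities remain true if $s$ and $r$ are replaced by lower bounds for them. For instance, positive $d_i,d_j$ always satisfy $2d_i>d_j$, and satisfy $5d_i>4d_j$ when $s\ge5$.

We turn to arithmetic, writing $[m]_q=1+q+\cdots+q^{m-1}$. The first lemma is classical.

\begin{lem}\label{cat}
Let $w,m\ge2$. If $w^m-1$ has no prime factor exceeding $3$, then $m$ is even. Consequently $w^m-1$ is never of the form $4\cdot3^k$, and it is a power of $2$ only for $(w,m)=(3,2)$.
\end{lem}

\begin{proof}
If $m$ is odd, then $[m]_w>1$ is odd and so is a power of $3$. This forces $w\equiv1\pmod 3$ and $3\mid m$. But then $[m]_w$ is divisible by $w^2+w+1$, which exceeds $3$ and is $3$ modulo $9$. Hence $m$ is even and $w^m-1=(z-1)(z+1)$ for an integer $z\ge2$. Such a number is odd or divisible by $8$, and is a power of $2$ only if $z=3$.
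\end{proof}

\begin{lem}\label{two}
If $s\ge4$ and $V_i-V_j$ is a power of $2$, then $V_j=1$, $V_i=s$, and $V_i-V_j$ divides every difference $V_k-V_l$. The same holds for the $U_i$, with $r$ in place of $s$.
\end{lem}

\begin{proof}
We have $V_i-V_j=V_j(s^m-1)$ with $m\ge1$. The two factors are coprime and the second exceeds $1$, so $V_j=1$. Lemma \ref{cat} gives $m=1$. Finally, $s-1$ divides every $V_k-V_l$.
\end{proof}

\begin{lem}\label{three}
If $k\ge1$ and $3\cdot2^i\equiv2^j\pmod{2^k+1}$ for some $i,j\ge0$, then $k=2$.
\end{lem}

\begin{proof}
Clearly $k\ne1$. As $2^k\equiv-1$, we have $3\equiv\pm2^h$ with $0\le h<k$. For $k\ge3$ this is impossible, since $0<|3\mp2^h|<2^k+1$.
\end{proof}

\begin{lem}\label{digits}
There are no powers $P<Q<R$ of an integer $w\ge2$ such that
$$
Q-P=3\cdot2^k\quad\text{and}\quad R-P=2^n+2^k,\qquad\text{with } k\ge0,\ n\ge k+2.
$$
\end{lem}

\begin{proof}
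If $w$ is even, then $Q/P-1$ is $1$ or $3$, so $w$ is a power of $2$ and $P=2^k$. But $R=2^n+2^{k+1}$ is not a power of $2$. Thus $w$ is odd, $P\in\{1,3\}$ and $k\ge1$. The powers of an odd number occupy at most two classes modulo $8$, so in fact $k\ge2$.

Write $Q/P=q^j$ and $R/P=q^m$ with $\gcd(j,m)=1$. The numbers $q^j-1$ and $q^m-1$ are both exactly divisible by $2^k$. Hence $j$ and $m$ have the same parity, so both are odd, and Lemma \ref{cat} gives $j=1$. It follows that $q\equiv1\pmod{2^k}$ and that $2^{n-k}+1=3\,[m]_q\ge18$. Thus $[m]_q\equiv11\pmod{16}$, and
$$
m\equiv11\pmod{2^{\min(k,4)}}.
$$
If $P=3$, then $q=2^k+1$ is a power of $3$, so $q=9$ and $k=3$ by Lemma \ref{cat}. This gives the absurdity $2^n=3\cdot9^m-11\equiv3\cdot9^3-11\equiv0\pmod{17}$.

If $P=1$, then $q=3\cdot2^k+1$ and $q^m\equiv q^{11}\pmod{85}$. Indeed, for $k\ge4$, and for $k=3$ where $q=5^2$, this follows from the congruence $z^{17}\equiv z\pmod{85}$, valid for all $z$. For $k=2$ it follows from $13^2\equiv-1$. So $2^n\equiv q^{11}-2^k-1\pmod{85}$. Since $2^8\equiv1$, the right side takes just the following values modulo $85$.
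$$
\begin{array}{c|cccccccc}
k \bmod 8&0&1&2&3&4&5&6&7\\ \hline
q&4&7&13&25&49&12&23&45\\
q^{11}&64&48&72&70&9&23&22&80\\
q^{11}-2^k-1&62&45&67&61&77&75&42&36
\end{array}
$$
The powers of $2$ modulo $85$ are $1,2,4,8,16,32,64$ and $43$, and none is in the last row.
\end{proof}

%------------------------------
\section{Small bases}\label{S3}
%------------------------------

The inequalities (\ref{gap}) are weak when $r$ and $s$ are both small. The next result removes this difficulty before any case distinction is made.

\begin{prop}\label{seven}
Either $(a,b,N,D)$ is $(2,3,3,2)$ or $(2,3,5,2)$, or else $r+s\ge7$.
\end{prop}

\begin{proof}
Since $r+s\ge a+b$, we may take $a=2$ and $b\in\{3,4\}$. It is then enough to show that the $x_i$ all have the same parity, or that the $y_i$ do. If $b=4$, the $2^{x_i}$ form an arithmetic progression modulo $3$ which avoids $0$. It is therefore constant, as required.

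Let $b=3$. We use three facts: an even term has the form $3^y+1$; a term divisible by $3$ has the form $2^x+1$; and a term congruent to $5$ or $7$ modulo $8$, which we call \emph{thin}, has the form $3^y+c$ with $y\ge1$ and $c\in\{2,4\}$.

If some term is even, then so are $T_i$ and $T_{i+2}$ for $i=1$ or $2$. This gives $2T_{i-1}=3T_i-T_{i+2}\le2$, which is false. So all terms are odd, $N\ge3$, and $D$ is even.

Suppose that $4\mid D$. If some term is thin, then so are $T_i=3^y+c$ and $T_{i+2}=3^z+c'$ for $i=1$ or $2$. Here $z>y$, and
$$
6\le 2T_{i-1}=3^{y+1}-3^z+3c-c'
$$
forces $z=y+1$ and $c=4$. As $D$ is even, $c'=2$ and $D=3^y-1$. Then $3$ divides $T_{i+1}=2\cdot3^y+3$, although $T_{i+1}-1=2(D+2)$ is not a power of $2$. Hence no term is thin, and the terms are either all $1$ or all $3$ modulo $8$. In the first case every $y_i$ is even. In the second, $y_i=0$ only if $T_i=3$. Thus $3\nmid T_1T_2T_3$, so $3\mid D$ and $T_0\ne3$. Now $2^{x_i}\equiv N\pmod3$ for all $i$, and the $x_i$ have the same parity.

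Suppose that $D\equiv2\pmod4$. The terms run once around the cycle $1,3,5,7$ modulo $8$, in one direction or the other. So two consecutive terms $T_i=3^y+c$ and $T_{i+1}=3^z+c'$ are thin.

If $i\ge1$, then $T_{i+1}\le2T_i-3\le2\cdot3^y+5$. Since $11$ is not thin, this forces $z=y$, so $D=2$ and $T_{i-1}=3^y\equiv3\pmod8$. Being of the form $2^x+1$, this term equals $3$, and $(N,D)=(3,2)$.

If $i=0$, then $T_4=3^t+c''$ is thin as well. The terms $T_1$ and $T_4$ are congruent modulo $3$ and one of them is $7$ modulo $8$, so $c'=c''=4$ and $t>z$. If $c=4$, every term is $1$ modulo $3$ and every $x_i$ is even. If $c=2$, the identity $3T_0+T_4=4T_1$ reads $3^{y+1}+3^t=4\cdot3^z+6$. Reduction modulo $9$ gives $z=1$, and $(N,D)=(5,2)$.
\end{proof}

Both exceptions appear in Theorem \ref{main}, the first as the member $k=1$ of the first family. \emph{From now on we assume that $r+s\ge7$}, and use this without further comment. In particular, a ratio $2$ in either sequence forces all ratios greater than $1$ in the other to be at least $5$, so that Lemma \ref{two} applies to the other sequence.

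%------------------------------
\section{Two adjacent equal exponents}\label{S4}
%------------------------------

By (\ref{O2}), if $V_2<Y$ then $U_1\le X$. In this section we treat the case $V_2=Y$ and the case $V_2<Y$, $U_1=X$. We start with a lemma that will also serve in Section \ref{S5}.

\begin{lem}\label{four}
Let $j\in\{0,1\}$. If $V_{j+2}=V_{j+3}=Y$ and $U_j<U_{j+1}$, then $U_{j+1}\le2U_{j+3}$.
\end{lem}

\begin{proof}
We write the proof for $j=0$; for $j=1$, shift the indices. Since $D=U_3-U_2$, both $d_0=U_0+2U_3-3U_2$ and $d_1=U_1+U_3-2U_2$ are positive, and (\ref{gap}) gives
$$
sU_0+(s+1)U_3>(s-1)U_1 .
$$
Suppose that $U_1>2U_3$. If $r\ge3$, then $U_0,U_3\le U_1/r$ yields $(r-2)(s-1)<3$. If $r=2$, then $U_0\le U_1/2$ and $U_3\le U_1/4$ yield $s<5$. Each contradicts $r+s\ge7$.
\end{proof}

\subsection{The case $V_2=Y$}

Here $D=U_3-U_2$, so $U_2<U_3<U_4$, and the numbers
$$
d_0=U_0+2U_3-3U_2,\qquad d_1=U_1+U_3-2U_2,\qquad d_4=U_4-2U_3+U_2
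$$
are positive. By (\ref{O1}), $U_0,U_2\le U_1$. We distinguish four ranges for $U_1/U_3$.

\subsubsection{The subcase $U_1<U_3$}
As $T_3<3T_1$, either $Y=2V_1$ or $U_3=2U_1$. In the first case $r\ge5$, so $d_4>3U_3>2d_1$, contrary to (\ref{gap}). In the second, $s\ge5$, and $5d_1>4d_0$ gives $U_1<2U_2$. Thus $U_1=U_2$, and $Y-V_1=U_1$ is a power of $2$. Lemma \ref{two} gives $V_1=1$, which is impossible because $d_0=U_0+U_1>d_1$.

\subsubsection{The subcase $U_1=U_3$}
Put $t=U_4/U_3$, so that $d_1=2D$ and $d_4=(t-2)U_3+U_2$.

If $t=2$, then $d_1\ge2U_2=2d_4$, contrary to (\ref{gap}). If $t=4$, then the $U_i$ are powers of $2$, while $V_1-V_4=3U_2$ and $Y-V_4=2U_3+U_2$. This contradicts Lemma \ref{digits}.

If $t\ge5$, then $Y>d_4>3D$, so $V_1=Y-2D>Y/3$ and hence $V_1=Y/2=2D$. Thus $r\ge5$ and $D=U_3-U_2$ is a power of $2$, so $U_2=1$ and $U_3=r$. Since $t\ge r$, we find $V_4=4D-d_4=(6-t)r-5\le0$, a contradiction.

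If $t=3$, then $u=3$ and $s\ge4$, and $4d_4>3d_1$ gives $U_3<5U_2$. Hence $U_3=3U_2$. Writing $U_2=3^{k-1}$, we have
$$
D=2\cdot3^{k-1},\qquad N=3^{k-1}+V_1,\qquad V_1\,(Y/V_1-1)=4\cdot3^{k-1}.
$$
The two factors on the left of the last equation are coprime, and the second is at least $3$. So $V_1$ is $1$, $4$ or $3^{k-1}$. If $V_1=1$, then $Y=v$ by Lemma \ref{cat}, and we obtain the second family. If $V_1=4$, then $Y/V_1=3^{k-1}+1\ge4$ is a power of $2$ not divisible by $8$. So $k=2$, and we obtain $(2,3,7,6)$ or $(3,4,7,6)$. Finally, $V_1=3^{k-1}>1$ would make $Y/V_1=5$ a power of $3$.

\subsubsection{The subcase $U_1=2U_3$}
Now $u=2$, $s\ge5$ and $d_1=3U_3-2U_2\in[2U_3,3U_3)$. The bounds $\frac45d_1<d_4<\frac54d_1$ force $U_4=4U_3$, and then become $2U_2<U_3<\frac{13}{2}U_2$. So $U_3=4U_2$, $d_1=10U_2$ and $d_4=9U_2$. Lemma \ref{two}, applied to $V_4-V_1=U_2$, gives $V_1=1$ and $V_4=s=U_2+1$. Then $Y=10s-9$, so $s\mid9$. Thus $s=9$, $U_2=8$, $D=24$ and $T_1=65$. We obtain $(2,3,41,24)$ or $(2,9,41,24)$.

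\subsubsection{The subcase $U_1\ge3U_3$}
Lemma \ref{four} gives $U_0=U_1$, so $D=V_1-V_0\ge V_0$. By (\ref{O4}),
\begin{equation}\label{far}
0\le U_4-U_1=4D+V_0-V_4<5D<5U_3 .
\end{equation}
If $U_4>U_1$, this leaves only $U_1=4U_3$ and $U_4=8U_3$, and then $V_0-V_4=4U_2$. By Lemma \ref{two}, $4U_2$ divides $V_1-V_0=U_3-U_2$. But the latter is an odd multiple of $U_2$.

If $U_4=U_1$, then (\ref{far}) gives $V_4=4V_1-3V_0>V_1$, so $V_1\mid3V_0$. Hence $V_1=3V_0$, $v=3$ and $r\ge4$. Moreover
$$
U_3-U_2=2V_0,\qquad U_1-U_2=Y-5V_0,\qquad U_1-U_3=Y-7V_0 .
$$
As $Y/V_0$ is $1$ or $3$ modulo $8$, the numbers $U_1,U_2,U_3$ are distinct modulo $8$, so $u$ is even. In $U_2(U_3/U_2-1)=2V_0$ the two factors are coprime, and the second is odd and exceeds $1$. Thus $U_2=2$. But then $8$ divides both $U_3$ and $U_1$, a contradiction.

\subsection{The case $V_2<Y$ and $U_1=X$}\label{S42}

Here $D=V_2-V_1$ and
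$$
e_0=V_0+V_2-2V_1>0,\qquad e_3=Y-2V_2+V_1>0,\qquad e_4=V_4-3V_2+2V_1 .
$$
If $Y=2V_2$, then $e_3=V_1$ is a power of $2$, so $X=r=V_1+1$ by Lemma \ref{two}. Now $e_0\le X-1=V_1$ forces $V_2=2V_1$. Therefore
\begin{equation}\label{fam}
v=2,\qquad N=r=D+1,\qquad D\text{ is a power of }2 .
\end{equation}
By Lemma \ref{cat}, (\ref{fam}) implies that $b=r$ or $(b,r)=(3,9)$, and so gives the first family or $(2,3,9,8)$. For the rest of this subsection we assume that $Y\ge3V_2$, and seek a contradiction.

\subsubsection{The subcase $U_4>X$}
We have $(r-1)X\le-e_4<3V_2$ and $X>e_3>\max(1,s-2)V_2$. So $(r-1)\max(1,s-2)<3$, contrary to $r+s\ge7$.

\subsubsection{The subcase $U_4=X$}
Now $V_4=3V_2-2V_1>V_2$, so $V_2\mid2V_1$ and $V_2=2V_1$. Then $e_0=V_0$ is a power of $2$, whence $X=r$ and $U_0=U_3=1$. But then $V_0=e_3=Y-3V_1$, which is not a power of $2$.

\subsubsection{The subcase $U_4<X$}
By (\ref{O4}), $V_4=Y$. Thus $D=U_4-U_3=V_2-V_1$, and both $U_4$ and $V_2$ lie in $(D,2D]$. Comparing $T_0$, $T_2$ and $T_4$, we find
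$$
X-U_0=2D+V_0-V_2,\qquad Y-V_0=4D+U_0-U_4,\qquad Y-V_2=2D+X-U_4,
$$
and all three quantities are positive.

If $V_0\le V_2$, then $X-U_0<2U_4$, which forces $X=2U_4$. Then $s\ge5$, whereas $Y-V_2\le4D<4V_2$.

If $V_0>V_2$ and $U_0\le U_4$, then $Y-V_0<4V_2$, which forces $V_0=2V_2$ and $Y=4V_2$. Then $r\ge5$, whereas $X-U_4=3V_2-2D\le4D<4U_4$.

If $V_0>V_2$ and $U_0>U_4$, the sum of the first two equations gives $(r-2)U_0+(s-2)V_0<4D$. This is false, because $U_0,V_0>2D$ and $r+s\ge7$.

%------------------------------
\section{The three remaining cases}\label{S5}
%------------------------------

We are left with $V_2<Y$ and $U_1<X$. By (\ref{O1}) and (\ref{O2}),
$$
V_0,V_2\le V_1\le Y\qquad\text{and}\qquad U_0,U_3\le X .
$$
It remains to compare $U_4$ with $X$.

\subsection{The case $U_4<X$}\label{S51}

By (\ref{O4}), $V_4=Y$ and $D=U_4-U_3$. Lemma \ref{four} with $j=1$ gives $X=2U_4$. So $u=2$, $s\ge5$, $U_1\le U_4$, and
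$$
V_1-V_2=U_4+U_3-U_1>0,\qquad Y-V_1=U_1+2U_4-3U_3>0 .
$$
From $Y-V_1\ge4V_1>4(V_1-V_2)$ we get $5U_1>2U_4$, so $U_4$ is $2U_1$ or $U_1$.

If $U_4=2U_1$, then $V_1>U_1$ and $Y-V_1=5U_1-3U_3<5V_1$, so $Y=5V_1$. Since $V_1>1$, it follows that $5\mid3U_3$, which is false.

If $U_4=U_1$, write $U_3=2^k$ and $U_4=2^{k+l}$, with $l\ge1$. Lemma \ref{two} gives $V_2=1$ and $V_1=s=2^k+1$, so that $k\ge2$. With $Y=s^m$, the formula for $Y-V_1$ becomes
$$
[m]_s=3\cdot2^l-2 .
$$
Thus $m$ is even, and $s+1=2(2^{k-1}+1)$ divides $3\cdot2^l-2$. Lemma \ref{three} yields $k=3$ and $s=9$. If $l\ge3$, then $m\equiv[m]_9\equiv6\pmod8$, and so
$$
3\cdot2^{l+3}=9^m+15\equiv9^6+15\equiv2\pmod{17},
$$
contrary to Lemma \ref{three}. As $[m]_9\ge10$, we conclude that $l=2$. Hence $D=24$ and $T_1=41$, and we obtain $(2,3,17,24)$ or $(2,9,17,24)$.

\subsection{The case $U_4=X$}

Here $2D=V_4-V_2$.

\subsubsection{The subcase $V_4=Y$}
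Now also $D=X-U_3$. With $\rho=X/U_3$ and $\sigma=Y/V_2$, we have
$$
N=U_3+V_2-D,\qquad U_3=\frac{D}{\rho-1},\qquad V_2=\frac{2D}{\sigma-1}.
$$
Since $N>0$, either $\rho=2$, or $\sigma\le3$, or $(\rho,\sigma)=(3,4)$. If $\sigma=2$, then $D=V_2/2$ is a power of $2$, so $U_3=1$ and $X=r$ by Lemma \ref{two}. This is (\ref{fam}) again.

The other three possibilities all lead to $N=1$, which is impossible. If $\rho=2$, then $Y-V_2=2U_3$ is a power of $2$, so $N=V_2=1$. If $\sigma=3$, then $U_3(\rho-1)=V_2$ is a power of $3$, with coprime factors and $\rho\ge4$, so $N=U_3=1$. If $(\rho,\sigma)=(3,4)$, then $4U_3=3V_2$, where $U_3$ is a power of $3$ and $V_2$ is a power of $2$. So $(U_3,V_2,D)=(3,4,6)$ and $N=1$.

\subsubsection{The subcase $V_4<Y$}
The following quantities are all positive:
$$
e_0=V_0+V_4-2V_2,\qquad 2e_1=2V_1+V_4-3V_2,\qquad 2e_3=2Y-V_4-V_2 .
$$

Suppose that $V_1<Y$. From $re_1>(r-1)e_3$ we get
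\begin{equation}\label{half}
2rV_1+(2r-1)V_4>2(r-1)Y .
\end{equation}
Since $V_1,V_4\le Y/s$, this implies $2(r-1)(s-2)<3$, so $s=2$ and $r\ge5$. We may therefore use (\ref{gap}), and hence (\ref{half}), with $5$ in place of $r$. The result, $10V_1+9V_4>8Y$, forces $V_1=V_4=Y/2$. Then $U_1-U_3=e_3-e_1=V_2$ is a power of $2$. By Lemma \ref{two} it divides $e_1=3(V_4-V_2)/2$. But the latter is an odd multiple of $V_2/2$.

Suppose that $V_0<V_1=Y$. From $re_0>(r-1)e_1$ we get $2rV_0+(r+1)V_4>2(r-1)Y$. Since $V_0,V_4\le Y/s$, this implies $(r-1)(2s-3)<4$, contrary to $r+s\ge7$.

Suppose that $V_0=V_1=Y$. Then $U_3=3U_1-2U_0>U_1>U_0$, so $U_1\mid2U_0$ and $U_1=2U_0=2D$. Thus $V_4-V_2=2D$ is a power of $2$, and by Lemma \ref{two} it divides $Y-V_2=X-3D$. This is impossible, as $2D=U_1$ divides $X$.

\subsection{The case $U_4>X$}\label{S53}

By (\ref{O2}), $V_0,V_4\le V_2$. Put $t=U_4/X$, and suppose first that $t\ge3$. The identity $2T_1+T_4=3T_2$ reads
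$$
(t-3)X+2U_1=3V_2-2V_1-V_4 .
$$
The left side is positive, so $V_1=V_2$, and then $V_2>(t-3)X+2U_1$. Also $T_2<2T_1$ gives $V_2>X-2U_1$. On the other hand, $T_1+T_3=2T_2$ gives
$$
(s-1)V_2\le Y-V_2<2X .
$$
If $t=3$, then $s\ge4$, so $V_2<2X/3$. This violates the first lower bound for $V_2$ when $U_1=X/3$, and the second when $U_1\le X/9$. If $t\ge4$, we get $(s-1)(t-3)<2$, although $s+t\ge7$.

So $t=2$, $u=2$ and $s\ge5$. Put $\delta=V_2-V_4$, so that $0\le\delta<V_2$. Then $2D=X-\delta$ and $N=V_2+\delta$; in particular $V_2>1$. Comparing $T_1$ with $T_2$ and with $T_3$, we find
\begin{equation}\label{last}
2(V_1-V_2)=X-2U_1+\delta,\qquad Y-V_1=X+U_1-U_3-\delta .
\end{equation}

\subsubsection{The subcase $V_1=Y$}
The first equation gives $8V_2<X+V_2$, and the second then gives $X-U_3<\delta<X/7$. Hence $U_3=X$ and $V_2-V_4=\delta=U_1$. By Lemma \ref{two}, $U_1$ divides $V_1-V_2=(X-U_1)/2$. But the latter is an odd multiple of $U_1/2$.

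\subsubsection{The subcase $V_2<V_1<Y$}
As $V_1\ge5V_2$, the first equation gives $V_1<X-2U_1<2V_1$. So
$$
0<2(X-2U_1)<4V_1\le Y-V_1<X+U_1 ,
$$
whence $X=4U_1$. It follows that $U_1<V_1<2U_1$ and $Y-V_1<5V_1$, so $Y=5V_1$ and $v=5$. Now (\ref{last}) becomes
$$
2U_1=2V_1-3V_2+V_4,\qquad U_3=5U_1-4V_1-V_2+V_4 .
$$
Since $V_2>1$, reduction modulo $5$ gives $V_4=1$ and $U_3\equiv1\pmod5$. Since $2U_1>V_1\ge25$, we have $8\mid U_1$, and reduction modulo $8$ gives $V_2\equiv1$ and then $U_3\equiv4\pmod8$. Thus $U_3=4$, which is not $1$ modulo $5$.

\subsubsection{The subcase $V_1=V_2$}
The first equation forces $X=2U_1$ and $\delta=0$, so $D=U_1$ and $N=V_2$. Lemma \ref{two}, applied to $V_2-V_0=U_0$, gives $V_2=s=U_0+1$. With $Y=s^m$, where $m\ge2$, the second equation is
$$
s^m-s=3U_1-U_3 .
$$
Lemma \ref{three} shows that $s=5$. As $3\nmid U_3$, the exponent $m$ is even, and $5^m-5\equiv4\pmod8$. Also $3U_1>20$, so $8\mid U_1$, and therefore $U_3=4$. Now $5^m-1=3U_1$. Its factor $5^{m/2}+1$ is $2$ modulo $4$, and so divides $6$. Hence $m=2$ and $U_1=8$, and we obtain $(2,5,5,8)$.

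\smallskip
All cases have now been covered, and Theorem \ref{main} is proved. \qed

%------------------------------
\section{Six terms: deducing Corollary \ref{six}}\label{S6}
%------------------------------

If $N,N+D,\ldots,N+5D$ lie in $S_{a,b}$, then both $(a,b,N,D)$ and $(a,b,N+D,D)$ occur in Theorem \ref{main}. Inspection of the list leaves $(a,b,N,D)=(2,3,3,2)$, $(2,3,17,24)$ and $(2,9,17,24)$, as claimed. These progressions do occur:
$$
2+1,\ 4+1,\ 4+3,\ 8+1,\ 8+3,\ 4+9
$$
and
$$
8+9,\ 32+9,\ 64+1,\ 8+81,\ 32+81,\ 128+9 .
$$

%------------------------------
\section{Concluding remarks}
%------------------------------

Apart from those covered by Lemma \ref{cat}, only three exponential equations with an unbounded base had to be solved: those of Lemma \ref{digits} and of Sections \ref{S51} and \ref{S53}. Each asks for a perfect power with a very short binary description, a type of problem that in general requires the methods of \cite{BBM,Sz}. Congruences suffice here because the progression also shows that the base has the form $2^k+1$ or $3\cdot2^k+1$. We make no claim about progressions of three or four terms, for which we refer to the families and conjectures in \cite[Section 9]{Be}.

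\end{document}
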